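# Non-existence of solutions of any size, and a sharp solvability threshold, for the stationary Navier–Stokes equations in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujii proved that some small forces admit no *small* steady Navier–Stokes flow in $\dot B^{2/p-1}_{p,1}(\mathbb R^2)$, $1\le p\le2$. We give arbitrarily small smooth compactly supported forces that admit no solution *of any size* in $\dot B^{2/p-1}_{p,q}$ for any $p\le\infty$, $q<\infty$, and no small solution for $q=\infty$. For $q<\infty$ we determine exactly which small compactly supported forces are solvable. We also show that a generic force has no finite-energy solution. For $q=\infty$ we find a sharp threshold, with constant $\sqrt6$, between existence and non-existence of small solutions.

## 1. Results

We consider
$$-\Delta u+\operatorname{div}(u\otimes u)+\nabla P=F,\qquad \operatorname{div}u=0\qquad\text{in }\mathbb R^2. \tag{NS}$$
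A *solution* is a field $u\in L^2_{\rm loc}$ satisfying (NS) in distributions. We identify $x\in\mathbb R^2$ with $z=x_1+ix_2$ and vector fields with complex functions. Thus $u^2$ is the complex square and $x^\perp=iz$.

Write $\mathcal B_{p,q}=\dot B^{2/p-1}_{p,q}(\mathbb R^2)$, realized by $u=\sum_j\Delta_ju$ in $\mathscr S'$. These spaces increase with $p$ and $q$, with $\mathcal B_{2,2}=L^2$ and $L^{2,\infty}\subset\mathcal B_{\infty,\infty}$.

### Previous results

Fujii [F1] proved that for $1\le p\le 2$ there are forces tending to zero in $\dot B^{2/p-3}_{p,1}$ with no solution in a fixed small ball of $\mathcal B_{p,1}$. This leaves open large solutions, $p>2$, and all $q>1$, including $L^2$. In [F2] he constructed small forces with two small solutions in $\mathcal B_{2,q}$, $q>1$.

Guillod [G] constructed solutions decaying faster than $1/|x|$ for small forces satisfying compatibility conditions. He showed that the two non-rotational Stokes profiles of order $1/|x|$ cannot be asymptotes of solutions, and he observed several far-field regimes numerically.

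Solutions with critical decay are known under symmetry assumptions [Y], near radial flows [MT], and outside a disc near a fast rotation [HW]. Solutions with finite Dirichlet integral exist for compactly supported forces [GKR], but that property does not place them in a critical space.

### New results

Below, $\beta_0,\delta_0,\varepsilon_0$ are positive absolute constants. Call $u$ *small* if $\|u\|_{\mathcal B_{\infty,\infty}}\le\beta_0$.

**Theorem A.** Let $V\in C_c^\infty(B_1)$ be divergence free with $\int V^2\ne0$. For all sufficiently small $\varepsilon>0$, (NS) with $F=-\varepsilon\Delta V$ has

1. no solution, of any size, in any $\mathcal B_{p,q}$ with $1\le p\le\infty$, $1\le q<\infty$;
2. no small solution in $\mathcal B_{\infty,\infty}$.

An example is $V=\nabla^\perp[\psi(2x_1,x_2)]$ with $0\neq\psi\in C_c^\infty(B_1)$ radial. The force is $O(\varepsilon)$ in every $\dot B^{2/p-3}_{p,q}$. So Theorem A contains the main theorem of [F1], removes its size restriction, and gives ill-posedness for all $1\le p,q\le\infty$.

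Let $\mathcal F$ be the space of bounded forces supported in $\overline{B_1}$, with $\|F\|=\|F\|_\infty$. Define the *torque* and the *stresslet* by
$$\tau(F)=\int x^\perp\cdot F\,dx\in\mathbb R,\qquad \sigma(F)=\int zF\,dx\in\mathbb C,$$
and let $\mathcal F_0=\{F\in\mathcal F:\int F=0,\ \tau(F)=0\}$.

**Theorem B.** There is a real-analytic map $\Sigma:\{F\in\mathcal F_0:\|F\|<\varepsilon_0\}\to\mathbb C$, with $\Sigma(F)=\sigma(F)+O(\|F\|^2)$, such that the following are equivalent for $F\in\mathcal F$ with $\|F\|<\varepsilon_0$.

- (a) There is a solution in some $\mathcal B_{p,q}$ with $q<\infty$.
- (b) There is a solution with $u=o(1/|x|)$ at infinity.
- (c) $F\in\mathcal F_0$ and there is a solution with $\limsup_{|x|\to\infty}|x||u|\le\delta_0$.
- (d) $F\in\mathcal F_0$ and $\Sigma(F)=0$.

In that case all solutions as in (a), (b) or (c) coincide, and this solution lies in $\mathcal B_{1,1}$.

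Near zero, the solvable forces therefore form an analytic submanifold of real codimension five.

**Theorem C.** Let $1\le p,q\le2$. The forces for which (NS) has an $L^2$ solution form a meagre subset of $\dot B^{2/p-3}_{p,q}$.

**Theorem D.** Let $F\in\mathcal F$, $\int F=0$, $\sigma=\sigma(F)$ and $\tau=\tau(F)$. For all sufficiently small $\varepsilon>0$, the following holds for the force $\varepsilon F$.

1. If $|\sigma|>\sqrt6\,|\tau|$, there is no small solution.
2. If $|\sigma|<\sqrt6\,|\tau|$, there is exactly one small solution. It satisfies
$$\Big|u(x)-\frac{\varepsilon\tau}{4\pi}\frac{x^\perp}{|x|^2}\Big|\le C_F\,\varepsilon\,|x|^{-1-c_F\varepsilon^2}\qquad(|x|\ge1).$$

We do not exclude large solutions when $q=\infty$, and Theorem D does not decide the case of equality. We do not consider singular solutions outside $L^2_{\rm loc}$, such as those built on the torus in [CH].

The proofs have two main steps. A cubic amplitude equation describes the far field (§4). A winding number argument then rules out large solutions (§5).

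**Notation.** Put $[x]=\max(1,|x|)$, and let $X_\alpha$ be the space with norm $\|[x]^\alpha u\|_\infty$. The mean over the polar angle is $\langle\cdot\rangle$. Constants $C$ are absolute, while $C_F,c_F>0$ may depend on $F$. We use the standard interior estimates for the Stokes system freely.

## 2. The integral equation

Let $\partial=\partial_z$, $\omega=\operatorname{curl}u$ and $\Phi=P+|u|^2/2$. Then $2\partial u=i\omega$, and (NS) reads $-\Delta u+\nabla\Phi=F-\partial(u^2)$. Set
$$\mathcal SF=\frac1{8\pi}\Big(-\log|z|^2*F+\frac z{\bar z}*\bar F\Big),\qquad Kg=\frac1{8\pi}(k_1*g+k_2*\bar g),$$
where $k_1=1/z$ and $k_2=z/\bar z^2$. These are the Stokes potentials of the forces $F$ and $-\partial g$. The operator $K$ maps finite measures into $L^{2,\infty}$.

A tempered solution of the unforced Stokes system is biharmonic, hence a polynomial. So if $F\in\mathcal F$ and $\int F=0$, a field $u\in X_1$ is a solution if and only if
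$$u=\mathcal SF+K(u^2). \tag{2.1}$$

For $m\in\mathbb C$ put $Z[m]=\frac1{8\pi}(mk_1+\bar mk_2)1_{|z|\ge1}$. For $F$ as above, Taylor expansion of the kernel gives
$$\mathcal SF=Z[\sigma(F)]+\frac{i\tau(F)}{4\pi\bar z}1_{|z|\ge1}+O(\|F\|[x]^{-2}). \tag{2.2}$$
Splitting the convolution at $|\zeta|=|z|/2$ gives, for $0<\alpha<1$,
$$\|Kg\|_{X_{1/2}}\le C\|g\|_{X_{3/2}},\qquad \Big\|Kg-Z\Big[\int g\Big]\Big\|_{X_{1+\alpha}}\le C_\alpha\|g\|_{X_{2+\alpha}}. \tag{2.3}$$

We also need a cancellation property. For $j,l\in\{1,2\}$,
$$\sup_{y}\int_0^\infty\big|\langle k_j(re^{i\theta})\,k_l(re^{i\theta}-y)\rangle\big|\,r\,dr<\infty. \tag{2.4}$$
Indeed, $k_jk_l$ has angular frequency $-2$, $2$ or $6$, so its mean is zero. This settles $y=0$, and otherwise we may scale to $|y|=1$. The part $r\le2$ then converges absolutely, and the mean is $O(r^{-3})$ for $r\ge2$.

## 3. Regularity and pointwise decay

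**Proposition 1.** If $F\in L^\infty$, every solution lies in $W^{2,s}_{\rm loc}$ for all $s<\infty$, and is smooth outside $\operatorname{supp}F$.

*Proof.* It suffices to prove $u\in L^4_{\rm loc}$, since the usual bootstrap then applies. After a translation and a dilation, we may assume $\|u\|_{L^2(B_2)}+\|F\|_\infty\le\eta$ with $\eta$ small.

Let $g=1_{B_2}u^2$. Then $u_0=u-Kg$ solves the Stokes system with force $F$ in $B_2$, so $|u_0|\le C\eta$ in $B_1$. Fix a cutoff $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Put $b=\chi u$ and
$$N_x(b)=\sum_{j=1}^2\int_0^\infty\big|\langle k_j(re^{i\theta})\,b(x+re^{i\theta})\rangle\big|\,r\,dr .$$

We claim that $N_x(b)\le C\eta$ for all $x$. This is clear for $|x|\ge2$. For $|x|<2$ only $r\le3$ contributes, and we write
$$b=\chi u_0+\chi(x)Kg+(\chi-\chi(x))Kg.$$
The first term contributes at most $C\eta$. The second contributes at most $C\|g\|_1$, by (2.4). The third contributes at most $C\|Kg\|_{L^1(B_5)}\le C\|g\|_1$. This proves the claim.

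Let $\mathcal H$ be the space with norm $\|h\|_\infty+\|\nabla h\|_2$. For $h\in\mathcal H$ put $H_j=k_j*(hb)$. Since $|\hat k_j(\xi)|\le C/|\xi|$, we have $\|\nabla H_j\|_2\le C\eta\|h\|_\infty$. As in the proof of Wente's lemma, split $h=\langle h\rangle+(h-\langle h\rangle)$ on circles centred at $x$. Poincaré's inequality on those circles gives, for almost every $x$,
$$|H_j(x)|\le2\pi\|h\|_\infty N_x(b)+\|b\|_2\|\nabla h\|_2 .$$
Hence
$$\|H_j\|_{\mathcal H}\le C\eta\|h\|_{\mathcal H}. \tag{3.1}$$

Now take a real $\varphi\in C_c^\infty(B_{1/2})$. The function
$$\varphi u-K(b\varphi u)=\varphi u_0+\varphi Kg-K(\varphi g)$$
is bounded and $O(1/|x|)$, so it lies in $L^4$. By the Hardy–Littlewood–Sobolev inequality, $w\mapsto K(bw)$ has norm at most $C\eta$ on $L^4$. So there is $w\in L^4$ with $w-K(bw)=\varphi u-K(b\varphi u)$.

The function $\gamma=b(\varphi u-w)\in L^1$ satisfies $K\gamma=\varphi u-w\in L^2_{\rm loc}$ and $\gamma=bK\gamma$. For $h\in\mathcal H$,
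$$\int h\gamma=\int hb\,K\gamma=-\frac1{8\pi}\int(\gamma H_1+\bar\gamma H_2).$$
To justify the last equality, mollify $hb$. The left side converges because $K\gamma\in L^2_{\rm loc}$, and the right side converges by dominated convergence.

By (3.1), $\|\gamma\|_{\mathcal H^*}\le C\eta\|\gamma\|_{\mathcal H^*}$, and this norm is at most $\|\gamma\|_1<\infty$. Thus $\gamma=0$ and $\varphi u=w\in L^4$. ∎

The next lemma uses the rescaling method of [PQS]. It also uses the fact that a bounded solution of (NS) with $F=0$ is constant, which is the steady case of [KNSS, Theorem 5.1].

**Lemma 2.** Let $u\in\mathcal B_{\infty,\infty}$ be a solution with $F\in\mathcal F$, and put $b_j=2^{-j}\|\Delta_ju\|_\infty$. Then $L=\|u\|_{X_1}$ is finite. With $L_\infty=\limsup_{|x|\to\infty}|x||u|$,
$$\frac{L}{1+L}\le C\sup_jb_j\quad\text{if }L\ge\|F\|,\qquad\qquad \frac{L_\infty}{1+L_\infty}\le C\limsup_{j\to-\infty}b_j .$$

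*Proof.* For $\phi\in C_c^\infty$, the Littlewood–Paley decomposition gives
$$\Big|\int\lambda u(x+\lambda y)\phi(y)\,dy\Big|\le C_\phi\sum_j\min\{2^j\lambda,(2^j\lambda)^{-1}\}\,b_j. \tag{3.2}$$

Suppose $|x_n||u(x_n)|\to\infty$. Then $|x_n|\to\infty$, since $u$ is continuous. Let $y_n$ maximize $(|x_n|/2-|y-x_n|)|u(y)|$, and put $M_n=|u(y_n)|$. The fields $M_n^{-1}u(y_n+\cdot/M_n)$ are unforced solutions, bounded by $2$ on balls whose radii tend to infinity. A subsequence converges locally uniformly to a constant of modulus $1$. This contradicts (3.2), applied with $\lambda=\Lambda/M_n$ and $\Lambda$ large. Hence $L<\infty$.

Assume $L\ge\|F\|$ and $L>0$. Choose $x$ with $[x]|u(x)|\ge L/2$, and put
$$\ell=\frac L{1+L},\qquad \lambda=\frac{[x]}{2(1+L)},\qquad \tilde u=\lambda u(x+\lambda\,\cdot).$$
On $B_1$, both $\tilde u$ and its force are bounded by $\ell\le1$. So $|\nabla\tilde u|\le C\ell$ on $B_{1/2}$. Since $|\tilde u(0)|\ge\ell/4$, a fixed bump function $\phi$ with small support satisfies $|\int\phi\tilde u|\ge\ell/8$. Now (3.2) gives the first inequality.

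For the second, repeat this argument with $\frac32L_\infty$ in place of $L$, along a sequence $|x|\to\infty$. Then the force is absent and $\lambda\to\infty$ in (3.2). ∎

## 4. The amplitude equation

Write $z=e^{t+i\theta}$ and $\Gamma(a)=ae^{-2i\theta}+\bar ae^{2i\theta}$. For $g\in X_2$ and $Q(t,\theta)=\bar z^2g(z)$, a change of variables gives
$$\bar z\,Kg=\Gamma\Big(\frac1{8\pi}\int_{B_{e^t}}g\Big)+\mathcal LQ,\qquad \frac d{dt}\,\frac1{8\pi}\int_{B_{e^t}}g=\frac14\langle Qe^{2i\theta}\rangle. \tag{4.1}$$
Here, with $\rho=e^{s+i\alpha}$,
$$\mathcal LQ(t,\theta)=\frac1{8\pi}\iint\Big[e^{2i\alpha}\ell_1\,Q(t+s,\theta+\alpha)+e^{-2i\alpha}\ell_2\,\overline{Q(t+s,\theta+\alpha)}\Big]ds\,d\alpha,$$
$$\ell_1=\frac1{1-\rho}-1_{s<0},\qquad \ell_2=\frac{1-\rho}{(1-\bar\rho)^2}-1_{s<0}.$$
These kernels are locally integrable and $O(e^{-|s|})$ at infinity, so
$$\iint(|\ell_1|+|\ell_2|)\,e^{3|s|/4}\,ds\,d\alpha<\infty. \tag{4.2}$$

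Expanding in geometric series on $s<0$ and on $s>0$ gives the Fourier series
$$\int\ell_1\,ds=\sum_{k\ne0}\frac{e^{ik\alpha}}k,\qquad \int\ell_2\,ds=e^{2i\alpha}-1-\sum_{k\ne0}\frac{e^{ik\alpha}}k .$$
Therefore, for a constant $c\in\mathbb C$,
$$\mathcal L(ce^{ik\theta})=\begin{cases}-\dfrac{\operatorname{Re}(ce^{ik\theta})}{2(k+2)},&k\ne0,-2,\\[2mm] -\frac i4\operatorname{Im}c,&k=0,\\[1mm] -\frac14\bar c\,e^{2i\theta},&k=-2.\end{cases} \tag{4.3}$$

As in centre manifold theory, we truncate the nonlinearity. Let $\Pi$ be the nearest-point projection of $\mathbb C$ onto the closed disc of radius $\delta_1$ about $0$. Here $\delta_1$ is a sufficiently small absolute constant. In this section $\|w(t)\|$ denotes the supremum over $\theta$.

**Lemma 3.** Let $\mu\in\mathbb R$ with $|\mu|\le\delta_1/2$, and let $E>0$. Suppose that for $t\ge0$,
$$w=\Gamma(a)+\mathcal L(1_{t>0}G)+h,\qquad a'=\tfrac14\langle Ge^{2i\theta}\rangle,\qquad G=\big(\Pi(i\mu+w)\big)^2+\mu^2, \tag{4.4}$$
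where $|a(0)|\le E$ and $\|h(t)\|\le Ee^{-t/2}$. Put $A=|a(t)|+Ee^{-t/8}$ and $M=A+|\mu|$. Then
$$\|w(t)\|\le4A,\qquad |a'|\le CMA, \tag{4.5}$$
$$\Big|a'-\Big(\frac{i\mu}2+\frac{|a|^2}{24}-\frac{\mu^2}{16}\Big)a\Big|\le C\big(M^3A+MEe^{-t/2}\big). \tag{4.6}$$

*Proof.* The map $\Pi$ is 1-Lipschitz, and it fixes $i\mu+w$ when $|w|\le\delta_1/2$. So
$$|G|\le\min(2\delta_1,\,2|\mu|+|w|)\,|w|,\qquad |G-2i\mu w-w^2|\le C\delta_1^{-2}|w|^4. \tag{4.7}$$
Since $G$ is bounded, $a$ and $w$ grow at most linearly. Hence
$$n(t)=Ee^{-t/8}+\sup_{s\ge0}e^{-|t-s|/8}\|w(s)\|$$
is finite.

Fix $t$ and write $n=n(t)$, $m=n+|\mu|$, $d=|t-s|$ and $w_1=\Gamma(a(t))$. By (4.7), $\|G(s)\|\le2\min(\delta_1ne^{d/8},mne^{d/4})$. Inserting this in (4.4) and using (4.2), we get for $s\ge0$
$$\|w(s)-w_1\|\le C\min(\delta_1ne^{d/8},\,mne^{d/4})+Ee^{-s/2}, \tag{4.8}$$
with $C$ independent of $\delta_1$.

The first bound in the minimum gives $n\le2A+C\delta_1n$. Take $C\delta_1\le1/2$. Then $n\le4A$, which proves (4.5). We also obtain $\|w_1\|\le3n$ and $n\le e^{t/8}n(0)\le8Ee^{t/8}$.

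If $m>1$, then $M>1/4$ and (4.6) follows from (4.5). So let $m\le1$, and put $G_1=2i\mu w_1+w_1^2$, a function of $\theta$ only. By (4.7) and (4.8),
$$\|G(s)-G_1\|\le C(m^2n+Ee^{-t/2})\,e^{5d/8}\qquad(s\ge0).$$
Moreover $\|\mathcal L(1_{s<0}G_1)(t)\|\le Cne^{-3t/4}\le CEe^{-t/2}$. So (4.4) and (4.2) give
$$w(t)=w_1+w_2+O(m^2n+Ee^{-t/2}),\qquad w_2=\mathcal LG_1 .$$
Substituting this in (4.7) yields
$$G(t)=G_1+2(i\mu+w_1)w_2+O(m^3n+mEe^{-t/2}).$$

With $a=a(t)$ we have
$$G_1=a^2e^{-4i\theta}+\bar a^2e^{4i\theta}+2|a|^2+2i\mu\,(ae^{-2i\theta}+\bar ae^{2i\theta}).$$
By (4.3),
$$w_2=\frac1{12}\big(a^2e^{-4i\theta}+\bar a^2e^{4i\theta}\big)+\frac{i\mu}8\big(ae^{-2i\theta}+3\bar ae^{2i\theta}\big).$$
The coefficient of $e^{-2i\theta}$ in $G_1+2(i\mu+w_1)w_2$ is therefore $2i\mu a+|a|^2a/6-\mu^2a/4$. Dividing by $4$ gives (4.6). ∎

We take $\delta_0\le\delta_1/2$ small enough for the two proofs below. By Lemma 2, we can then fix $\beta_0$ so that
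$$\text{every small solution with }F\in\mathcal F,\ \|F\|\le\delta_0\text{ satisfies }\|u\|_{X_1}\le\delta_0. \tag{4.9}$$

**Proposition 4.** Let $F\in\mathcal F_0$, and let $u$ be a solution with $\limsup|x||u|\le\delta_0$. Then $u\in X_{3/2}$ and $\sigma(F)+\int u^2=0$.

*Proof.* By Proposition 1, $u\in X_1$. Put $w=\bar zu$ and $a(t)=\frac1{8\pi}\big(\sigma(F)+\int_{B_{e^t}}u^2\big)$. Choose $t_0$ large, so that in particular $|w|\le2\delta_0$ for $t\ge t_0/2$.

Move the origin of $t$ to $t_0$. Then (2.1), (2.2), (4.1) and (4.2) give (4.4) with $\mu=0$ and $\|h(t)\|\le\delta_0e^{-t/2}$. The first equation of (4.4) gives $|a|\le C\delta_0$. So Lemma 3 applies with $E=C\delta_0$.

Suppose $|a|>Ee^{-t/8}$ at some time. While this inequality holds, (4.5) gives $|a'|\le C\delta_0|a|\le|a|/8$. So $e^{t/8}|a|$ is nondecreasing, and the inequality persists for all later times. Then $e^{-t/2}=o(|a|^2)$, and (4.6) gives, for large $t$,
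$$|a|'\ge\Big(\frac1{24}-C\delta_0-o(1)\Big)|a|^3\ge\frac{|a|^3}{48}.$$
This contradicts the boundedness of $a$.

Hence $|a|\le Ee^{-t/8}$ for all $t\ge0$, and $u\in X_{9/8}$ by (4.5). By (2.1)–(2.3),
$$u-Z\Big[\sigma(F)+\int u^2\Big]\in X_{5/4}.$$
Since $u=o(1/|x|)$, this forces $\sigma(F)+\int u^2=0$ and $u\in X_{5/4}$. One more application of (2.3) gives $u\in X_{3/2}$. ∎

### Proof of Theorem D

Put $g(u)=\big(\Pi([x]u)/[x]\big)^2$. Then $|g(u)-g(\tilde u)|\le2\delta_1[x]^{-1}|u-\tilde u|$. By (2.3), and since $\delta_1$ is small, the map
$$u\mapsto\varepsilon\mathcal SF+Kg(u)$$
is a contraction of $X_{1/2}$. Its fixed point $u^\varepsilon$ satisfies $\|u^\varepsilon\|_{X_{1/2}}\le C_F\varepsilon$. By (4.9) and (2.1), any small solution equals $u^\varepsilon$. Conversely, $u^\varepsilon$ is a solution if $\|u^\varepsilon\|_{X_1}\le\delta_1$.

Set
$$\mu=\frac{\varepsilon\tau}{4\pi},\qquad w=\bar zu^\varepsilon-i\mu,\qquad a(t)=\frac1{8\pi}\Big(\varepsilon\sigma+\int_{B_{e^t}}g(u^\varepsilon)\Big).$$
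The operator $\mathcal L$ annihilates real constants, and $|u^\varepsilon|\le C_F\varepsilon$ on $B_1$. So (2.2) and (4.1) show that Lemma 3 applies with $E=C_F\varepsilon$.

We have $a(0)=\varepsilon\sigma/(8\pi)+O_F(\varepsilon^2)$ and $|a'|\le C_F(|a|+\varepsilon)^2$. With $T=\varepsilon^{-1/2}$, it follows that
$$a(t)=\frac{\varepsilon\sigma}{8\pi}+O_F(\varepsilon^{3/2})\qquad(0\le t\le T). \tag{4.10}$$
For small $\varepsilon$, $t\ge T$ and $0<|a|\le1$, (4.6) gives
$$\Big||a|'-\Big(\frac{|a|^2}{24}-\frac{\mu^2}{16}\Big)|a|\Big|\le C_1(|a|^3+|\mu|^3)|a|+\varepsilon^4e^{-t/16}, \tag{4.11}$$
with $C_1$ absolute.

*Case $|\sigma|>\sqrt6|\tau|$.* Suppose a small solution exists. By (4.9) and (4.4), $|a|\le C_2\delta_0$ for all $t\ge0$, with $C_2$ absolute. Since $\delta_0$ is small, $r^2/24-C_1r^3$ increases on $[0,C_2\delta_0]$. So whenever $t\ge T$ and $|a(t)|\ge|a(T)|$, (4.10) and (4.11) give
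$$|a|'\ge\Big(\frac{|\sigma|^2-6\tau^2}{1536\pi^2}-C_F\varepsilon^{1/2}\Big)\varepsilon^2|a| .$$
Thus $|a|$ grows exponentially, a contradiction.

*Case $|\sigma|<\sqrt6|\tau|$.* Fix $\kappa$ with $|\sigma|<8\pi\kappa<\sqrt6|\tau|$. For $t\ge T$ and $0<|a|\le\kappa\varepsilon$, (4.11) gives
$$|a|'\le-c_F\varepsilon^2|a|+\varepsilon^4e^{-t/16}.$$
The right side is negative at $|a|=\kappa\varepsilon$. So by (4.10), $|a|<\kappa\varepsilon$ for all $t\ge0$. Integrating and using (4.5), we get $\|w(t)\|\le C_F\varepsilon e^{-c_F\varepsilon^2t}$.

In particular $\|u^\varepsilon\|_{X_1}\le C_F\varepsilon$. Since $X_1\subset L^{2,\infty}$, $u^\varepsilon$ is a small solution, and it has the stated asymptotics. ∎

## 5. An a priori bound without a size assumption

**Proposition 5.** If $F\in\mathcal F_0$ and $\|F\|$ is below an absolute constant, then every solution $u\in X_{3/2}$ satisfies $\|u\|_{X_{3/2}}\le C\|F\|$.

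Let $\mathcal C$ be the class of bounded smooth solutions of the unforced equations in $\{|x|>1\}$ with $u=O(|x|^{-3/2})$. No bound on the implied constant is assumed. For $u\in\mathcal C$, interior estimates give $\nabla u=O(|x|^{-5/2})$. After adding a constant to the pressure, they also give $P=O(|x|^{-5/2})$. Put
$$D(r)=\int_{|x|>r}|\nabla u|^2,\qquad f=\omega+i\Phi .$$
The momentum equation is
$$\nabla\Phi=\nabla^\perp\omega-\omega u^\perp,\qquad\text{that is,}\qquad 2\bar\partial f=\omega u. \tag{5.1}$$

The joint study of $\omega$ and $\Phi$ goes back to Gilbarg–Weinberger [GW] and Amick [A]. We combine it with the Carleman–Bers–Vekua similarity principle.

**Lemma 6.** Let $u\in\mathcal C$ and $r>1$. If $f$ has no zero on $|z|=r$, then its winding number along that circle is at most $-3$. In particular, $\Phi$ has a zero on every circle $|z|=r>1$.

*Proof.* Put $\alpha=\omega u/(2f)$ where $|z|>1$ and $f\ne0$, and $\alpha=0$ elsewhere. Since $|\alpha|\le|u|/2$, we have $\alpha\in L^{3/2}\cap L^\infty$. So $s=(\pi z)^{-1}*\alpha$ is bounded, continuous and in $H^1_{\rm loc}$, with $\bar\partial s=\alpha$.

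By (5.1), $e^{-s}f$ is holomorphic in $|z|>1$. It is $O(|z|^{-5/2})$, so it vanishes to order at least $3$ at infinity. The argument principle gives the first claim.

If $\Phi$ had no zero on a circle, $f$ would have winding number $0$ there. This proves the second claim. ∎

Let $u_r,u_\theta$ be the polar components of $u\in\mathcal C$. We have
$$\langle u_r\rangle=0,\qquad r\,\partial_r\frac{\langle u_\theta\rangle}r=\langle u_ru_\theta\rangle,\qquad r\,\partial_r\langle P\rangle=\operatorname{Im}\langle\bar u\,\partial_\theta u\rangle. \tag{5.2}$$
The first two identities say that the flux and the torque through circles vanish. This holds because both are independent of $r$ and tend to zero. The third is the mean of the radial momentum equation. As in [GW], Wirtinger's inequality bounds its right side by $r^2\langle|\nabla u|^2\rangle$, so
$$|\langle P\rangle(r)|\le D(r)/(2\pi). \tag{5.3}$$

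**Lemma 7.** There are absolute constants $R>3$ and $\eta>0$ such that, for $u\in\mathcal C$, the bound $D(1)\le\eta$ implies $D(R)\le R^{-3}D(1)$.

*Proof.* Fix $R>3$ and suppose that no $\eta$ works. Then there are $u_n\in\mathcal C$ with $d_n^2=D_n(1)\to0$ and $D_n(R)>R^{-3}d_n^2$. We show that $R$ is bounded by an absolute constant.

*Step 1: the local mean tends to zero.* Let $c_n$ be the mean of $u_n$ over $\mathcal A=\{2<|x|<3\}$. We drop the index $n$ in this step.

Let $\zeta$ be a cutoff supported in $\{1<|x|<4\}$ and equal to $1$ on $\mathcal A$. On this larger annulus, $\|u-c\|_4\le Cd$. Testing $\Delta\omega=u\cdot\nabla\omega$ with $\zeta^2\omega$ gives
$$\|\nabla(\zeta\omega)\|_2^2=\int\omega^2\big(|\nabla\zeta|^2+\zeta u\cdot\nabla\zeta\big)\le C(1+|c|)d^2+Cd^2\|\nabla(\zeta\omega)\|_2 .$$
So (5.1) gives $\|\nabla\Phi\|_{L^1(\mathcal A)}\le C(1+|c|)d$. Since $\Phi$ has a zero on each circle, also $\|\Phi\|_{L^1(\mathcal A)}\le C(1+|c|)d$. By (5.3),
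$$|c|^2\le C\int_{\mathcal A}|u|^2=2C\int_{\mathcal A}(\Phi-P)\le C'(1+|c|)d .$$
Hence $c_n\to0$.

*Step 2: the limit.* The fields $U_n=(u_n-c_n)/d_n$ are bounded in $H^1_{\rm loc}(|x|>1)$, and $u_n\to0$ in that space. They satisfy
$$-\Delta U_n+u_n\cdot\nabla U_n+\nabla P_n/d_n=0 .$$
By interior estimates, a subsequence converges in $C^\infty_{\rm loc}(|x|>1)$ to a Stokes flow $U$ with $\|\nabla U\|_2\le1$.

By (5.1), and because $\Phi_n$ has a zero on $|x|=2$, we may also assume that $f_n/d_n$ converges smoothly to a holomorphic function $f_*$. Its real part is $\operatorname{curl}U\in L^2(|x|>1)$. Its Laurent series must therefore have the form
$$f_*=i\gamma_0+\sum_{k\ge2}\gamma_kz^{-k},\qquad\gamma_0\in\mathbb R,\qquad\sum_{k\ge2}\frac{|\gamma_k|^2}{k}\le C .$$
If $\gamma_0\ne0$ or $\gamma_2\ne0$, then $f_*$ has winding number $0$ or $-2$ on a large circle. So does $f_n$ for large $n$, contrary to Lemma 6. Thus $|f_*|\le C|z|^{-3}$ for $|z|\ge3/2$.

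*Step 3: decay of the limit.* Let $g_*$ be the primitive of $f_*$ that vanishes at infinity. Since $2\partial U=i\operatorname{Re}f_*$, the function $U-\frac i4(g_*+z\overline{f_*})$ is antiholomorphic. Its Dirichlet integral over $|z|>2$ is at most $C$. So for some constants $U_\infty$ and $\gamma$,
$$U=U_\infty+\frac{\gamma}{\bar z}+W,\qquad |W|+|x||\nabla W|\le C|x|^{-2}\quad(|x|\ge3).$$

The first identity in (5.2) gives $\operatorname{Re}\gamma=0$. A constant vector $c$ has $\langle c_\theta\rangle=\langle c_rc_\theta\rangle=0$, so at each fixed radius
$$\langle(u_n)_r(u_n)_\theta\rangle=O(|c_n|d_n+d_n^2)=o(d_n).$$
The second identity in (5.2) then gives $\partial_r(\langle U_\theta\rangle/r)=0$, so $\operatorname{Im}\gamma=0$.

*Step 4: the energy identity.* Put $v_n=u_n-c_n-d_nU_\infty$. Multiply the equation by $v_n$ and integrate over $|x|>R$. The boundary terms at infinity vanish, and $v_n$ has zero flux. Thus
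$$D_n(R)=\int_{|x|=R}\Big(-v_n\cdot\partial_ru_n+(P_n-\langle P_n\rangle)(v_n)_r+\tfrac12|v_n|^2(u_n)_r\Big).$$
On this circle $v_n/d_n\to W$ and $u_n\to0$. Also $\nabla P_n/d_n\to\nabla\operatorname{Im}f_*$. Dividing by $d_n^2$ and passing to the limit gives $R^{-3}\le CR^{-4}$, with $C$ absolute. This is false for $R>C$. ∎

*Proof of Proposition 5.* The energy identity, $\int F=0$ and Poincaré's inequality give $\|\nabla u\|_2\le C\|F\|$. So $D(1)\le\eta$ when $\|F\|$ is small.

The field $Ru(R\,\cdot)$ belongs to $\mathcal C$. By Lemma 7, its Dirichlet integral over $|x|>1$ is $R^2D(R)\le R^{-1}D(1)\le\eta$. So the lemma can be iterated, and
$$D(r)\le C\|F\|^2r^{-3}\qquad(r\ge1).$$

The means of $u$ over consecutive dyadic annuli of radius about $r$ differ by at most $C\|F\|r^{-3/2}$. They tend to zero, so they obey the same bound. Hence
$$\|ru(r\,\cdot)\|_{H^1(1<|x|<4)}\le C\|F\|r^{-1/2}\quad(r\ge1),\qquad \|u\|_{H^1(B_4)}\le C\|F\|.$$
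Interior estimates now give $|u|\le C\|F\|[x]^{-3/2}$. ∎

## 6. Proofs of Theorems A and B

For $F\in\mathcal F_0$, consider the modified equation
$$u=\mathcal SF-Z[\sigma(F)]+K(u^2)-Z\Big[\int u^2\Big]. \tag{6.1}$$
By (2.2) and (2.3), its right side is a bounded linear function of $F$ plus a bounded quadratic map of $X_{3/2}$. The analytic implicit function theorem gives, for small $F$, a solution $u_F$. It is unique in a fixed ball of $X_{3/2}$, depends real-analytically on $F$, and is $O(\|F\|)$. Define
$$\Sigma(F)=\sigma(F)+\int u_F^2 .$$
This construction, and with it the sufficiency of (d), follows the idea of [G].

*Proof of Theorem B.*

(a)⇒(b). Since $\mathcal B_{p,q}\subset\mathcal B_{\infty,q}$ and $q<\infty$, the numbers $b_j$ in Lemma 2 tend to zero as $j\to-\infty$. So $L_\infty=0$.

(b)⇒(c). Test (NS) with $\phi=\nabla^\perp(\chi(x/r)Q)$, where $\chi$ is a cutoff equal to $1$ on $B_1$ and $Q\in\{x_1,x_2,|x|^2\}$. In $B_r$, both $\Delta\phi$ and the symmetric part of $\nabla\phi$ vanish. Elsewhere they are $O(1/r)$ and $O(1)$ respectively, and are supported where $|x|\sim r$. Letting $r\to\infty$ gives $\int F\cdot\nabla^\perp Q=0$. So $F\in\mathcal F_0$.

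(c)⇒(d). By Propositions 4 and 5, $\sigma(F)+\int u^2=0$ and $\|u\|_{X_{3/2}}\le C\|F\|$. So $u$ solves (6.1) and lies in the uniqueness ball. Hence $u=u_F$ and $\Sigma(F)=0$. This also proves the uniqueness assertion.

(d)⇒(a). If $\Sigma(F)=0$, then (6.1) reduces to (2.1), so $u_F$ is a solution. It lies in $W^{2,1}_{\rm loc}$ and satisfies $\nabla^ku_F=O(|x|^{-3/2-k})$. Split it by a smooth dyadic partition of unity, and use
$$\|h\|_{\dot B^1_{1,1}}\le C\|h\|_1^{1/2}\|\nabla^2h\|_1^{1/2}.$$
The piece supported where $[x]\sim2^j$, $j\ge0$, has norm $O(2^{-j/2})$. So $u_F\in\mathcal B_{1,1}$. ∎

*Proof of Theorem A.* For $F=-\varepsilon\Delta V$ we have $F\in\mathcal F_0$, $\sigma(F)=0$ and $\mathcal SF=\varepsilon V$. Hence $u_F=\varepsilon V+O(\varepsilon^2)$ in $X_{3/2}$, and for small $\varepsilon>0$,
$$\Sigma(F)=\varepsilon^2\int V^2+O(\varepsilon^3)\ne0 .$$
So (a) and (c) of Theorem B fail. The failure of (a) is assertion 1. The failure of (c), together with (4.9), gives assertion 2. ∎

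## 7. Proof of Theorem C

Let $p,q\le2$. The map $F\mapsto V_F=(-\Delta)^{-1}\mathbb PF$, with $\mathbb P$ the Helmholtz projection, is bounded from $\dot B^{2/p-3}_{p,q}$ to $L^2$. As for (2.1), a field $u\in L^2$ is a solution if and only if $u=V_F+K(u^2)$.

We first show, by a concentration-compactness argument, that this equation passes to weak limits.

**Lemma 8.** Let $u_n=V_n+K(u_n^2)$, with $u_n$ and $V_n$ bounded in $L^2$. If $u_n\rightharpoonup u$ in $L^2$ and $V_n\to V$ in $L^2_{\rm loc}$, then $u=V+K(u^2)$.

*Proof.* Along a subsequence, $u_n^2$ converges weak-* to a finite measure $m$. Since $k_j*\phi\in C_0$ for test functions $\phi$, we have $u=V+Km$. We must show that $m=u^2\,dx$.

First, $m$ has no atoms. As $\lambda\to0$, the field $\lambda(Km)(x+\lambda\,\cdot)$ tends in distributions to $\frac1{8\pi}(ck_1+\bar ck_2)$, where $c=m(\{x\})$. It also tends to zero, because $Km\in L^2$. So $c=0$.

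Next, $K(u_n^2-m)=(u_n-u)-(V_n-V)$, and the square of this field tends to $m-u^2$ in distributions. Mollify $u_n^2-m$ at sufficiently small scales. This gives functions $\gamma_n\in L^1\cap L^\infty$, bounded in $L^1$, such that $\gamma_n\to0$ weak-* and
$$K\gamma_n\text{ is bounded in }L^2,\qquad (K\gamma_n)^2\to m-u^2\text{ in distributions}.$$
We may assume that $|\gamma_n|$ converges weak-* to a finite measure $\nu$.

Let $\chi\in C_c^\infty(B_1)$ be a radial cutoff equal to $1$ near $0$. Let $K^\ell$ be the operator with kernels $k_j^\ell=\chi(\cdot/\ell)k_j$. For fixed $\ell$, $(K-K^\ell)\gamma_n\to0$ pointwise and boundedly. So $(K^\ell\gamma_n)^2\to m-u^2$ as well.

For a test function $\phi$ and $x\ne y$,
$$\Big|\int\phi(z)k_j^\ell(z-x)k_l^\ell(z-y)\,dz\Big|\le C\big(|\phi(x)|+\ell\|\nabla\phi\|_\infty\big)1_{|x-y|\le2\ell}.$$
To see this, first replace $\phi(z)$ by $\phi(x)$, at a cost of $C\ell\|\nabla\phi\|_\infty$. Then replace $\chi((z-y)/\ell)$ by $\chi((z-x)/\ell)$. With $d=|x-y|/\ell\le2$, this costs $C|\phi(x)|\,d\log(4/d)\le C|\phi(x)|$. The remaining integral is bounded by (2.4).

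Expand $\int\phi(K^\ell\gamma_n)^2$ and apply this bound. Letting $n\to\infty$ and then $\ell\to0$ gives
$$\Big|\int\phi\,d(m-u^2)\Big|\le C\sum_x|\phi(x)|\,\nu(\{x\})^2 .$$
So $m-u^2$ is purely atomic. Since it has no atoms, it vanishes. ∎

*Proof of Theorem C.* We combine scaling with Baire category, as was done for other equations in [GKL]. Let $\mathcal E_N$ be the set of forces that have a solution with $\|u\|_2\le N$. It suffices to show that each $\mathcal E_N$ is nowhere dense.

Suppose $\mathcal E_N$ is dense in a ball with centre $F_0$ and radius $r$. By Theorem A, there is a force $F_*$ of norm less than $r$ with no $L^2$ solution. Dyadic rescaling preserves the norm, so there are $F_n\in\mathcal E_N$ with
$$F_n-F_0-2^{3n}F_*(2^n\cdot)\to0\quad\text{in }\dot B^{2/p-3}_{p,q}.$$

The forces $\tilde F_n=2^{-3n}F_n(2^{-n}\cdot)$ also lie in $\mathcal E_N$. In $L^2$,
$$V_{\tilde F_n}=V_{F_*}+2^{-n}V_{F_0}(2^{-n}\cdot)+o(1).$$
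The middle term is bounded in $L^2$ and tends to zero in $L^2_{\rm loc}$. By Lemma 8, a weak limit of the corresponding solutions is an $L^2$ solution with force $F_*$. This is a contradiction. ∎
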